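\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Quadratic Klein-Gordon systems without decay]{A short proof of global
existence without decay for quadratic Klein-Gordon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schottdorf proved that the quadratic system
\[ (\Box+m_i^2)u_i=N_i(u_1,\dots,u_K),\qquad i=1,\dots,K, \]
in $n\ge2$ space dimensions has global scattering solutions for small data in
$H^s\times H^{s-1}$, $s\ge\max(\frac12,\frac{n-2}2)$, if
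$2\min m_j>\max m_j$. We give a short proof of this theorem. The condition on
the masses places all the characteristic hyperboloids in one sum-free region of
spacetime frequencies. After splitting the solution along this region, the
nonlinear estimate needs only one Strichartz inequality and the Leibniz rule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The long time behaviour of small solutions of
\[ (\Box+m^2)u=F_p(u)\quad\text{on }\R\times\R^n,\qquad
   \Box=\partial_t^2-\Delta,\quad m>0, \]
where $F_p$ vanishes to order $p$ at the origin, depends on a balance between
$p$ and the dispersion of free waves. For data in Sobolev spaces, a direct use
of the Strichartz estimates \cite{Str} requires $p\ge1+\frac4n$. Strauss
\cite{Strauss} reached smaller powers for localized data, but not $p=2$ in
dimensions two and three. The quadratic case was settled for $n=3$ by
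Klainerman \cite{Kl} with vector fields and by Shatah \cite{Sh} with normal
forms. For $n=2$ see Ozawa, Tsutaya and Tsutsumi \cite{OTT}. These results all
ask for spatial decay of the data.

Without decay, Delort and Fang \cite{DF} proved almost global existence, and
Georgiev and Stefanov obtained global solutions for $H^{1+\varepsilon}$ data in
the plane (see the account in \cite{Sch}). Schottdorf \cite{Sch} then treated
systems in all dimensions $n\ge2$ at low regularity. His proof works in the
$U^2$ and $V^2$ spaces of \cite{KT,HHK}. It derives bilinear $L^2$ estimates
from the geometry of intersecting spherical shells, transfers them to $V^2$ by
interpolation, and sums dyadic trilinear estimates case by case. Guo and Shen
\cite{GS} later gave an argument by normal forms and improved Strichartz
estimates, for radial energy data in dimensions three and four. We do not know
of a second proof of Schottdorf's theorem in its full range.

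This note provides one. Write $\cH^s=H^s\times H^{s-1}$ and
$u[t]=(u(t),\partial_tu(t))$.

\begin{theorem}[Schottdorf]\label{main}
Let $n\ge2$ and $s\ge\max(\frac12,\frac{n-2}2)$. Let $N_1,\dots,N_K$ be
homogeneous quadratic polynomials in $K$ variables with complex coefficients,
and let $m_1,\dots,m_K>0$ satisfy $2\min_jm_j>\max_jm_j$. There is
$\epsilon>0$ such that, whenever $\max_i\|(f_i,g_i)\|_{\cH^s}\le\epsilon$, the
following holds for the problem
\begin{equation}\label{nlkg}
(\Box+m_i^2)u_i=N_i(u_1,\dots,u_K),\qquad u_i[0]=(f_i,g_i),\qquad i=1,\dots,K.
\end{equation}
\begin{enumerate}
\item[(i)] There is a solution $u\in C(\R,H^s)\cap C^1(\R,H^{s-1})$. The map
from the data to $u[\cdot]\in L^\infty(\R,\cH^s)$ is Lipschitz.
\item[(ii)] The solution scatters: as $t\to+\infty$, and as $t\to-\infty$, each
$u_i[t]$ is asymptotic in $\cH^s$ to a free wave of mass $m_i$.
\item[(iii)] On any interval $I\ni0$, it is the only solution in
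$C(I,H^s)\cap C^1(I,H^{s-1})$.
\item[(iv)] It lies in the spaces $X^s([0,\pm\infty))$ of \cite{Sch}, recalled
in Section~\ref{sec:U2}. It is unique in them, and is a Lipschitz function of
the data in their norms.
\end{enumerate}
\end{theorem}

Part (iii) is not stated in \cite{Sch}; it comes from the usual energy method.

The idea is easiest to see for $(\Box+1)u=u^2$ with $n\in\{2,3\}$ and
$s=\frac12$. The Strichartz space is then $L^4(\R^{1+n})$, and the difficulty
is that $u^2$ lies in $L^2$ rather than in the dual space $L^{4/3}$. Write
$u=v+w$, where $v$ has spacetime frequencies in a shell
$\Sigma=\{a^2\le\tau^2-|\xi|^2\le b^2\}$ with $a<1<b<2a$, and $w$ has
frequencies outside it. The symbol of $\Box+1$ is bounded away from zero outside
$\Sigma$. So the equation itself gives $w\in L^2$, and a short argument gives
$w\in L^4$. In
\[ u^2=w(u+v)+v^2 \]
the first term is therefore in $L^{4/3}$. The second is in $L^2$ and has no
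frequencies in $\Sigma$, because $\Sigma+\Sigma$ does not meet $\Sigma$. On this
term we invert $\Box+1$ by dividing by the symbol.

Several ingredients are borrowed. Using non-resonance to put one factor far
from the characteristic surface, and estimating that factor in $L^2$, is the
mechanism of \cite{Sch} and goes back to Bourgain \cite{Bo}. Inserting the
equation into that factor is in the spirit of the normal form of \cite{Sh}.
Lemma~\ref{lem:off} is an instance of the transfer principle
\cite[Lemma 2.9]{Tao}, and Lemma~\ref{lem:sumfree} is the familiar reverse
triangle inequality for timelike vectors. What we add is the use of a single
Lorentz invariant splitting, the same for all frequencies and masses, with the
$L^2$ bound read off from the equation. This removes the bilinear estimates for
free waves, the $U^2$--$V^2$ duality and interpolation, and the case analysis
of frequency interactions. The space $U^2$ appears only in
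Section~\ref{sec:U2}, since part (iv) is phrased in terms of it.

\section{Definitions and preliminaries}

\subsection*{Notation}
Implicit constants may depend on $n$, $s$, the masses and the $N_i$. The
spacetime Fourier transform of $u$ is $\wt u(\tau,\xi)$. The letter $m$ stands
for any one of the masses, and
\[ L_m=\Box+m^2,\qquad \omega=\sqrt{m^2+|\xi|^2}. \]
We also write $\omega$ for the corresponding Fourier multiplier. The symbol of
$L_m$ is $\omega^2-\tau^2$.

Put $u^\pm=\frac12(u\mp i\omega^{-1}\partial_tu)$. Then $u=u^++u^-$ and
$\partial_tu=i\omega(u^+-u^-)$, so that
$\|u[t]\|_{\cH^s}\sim\sum_\pm\|u^\pm(t)\|_{H^s}$. For
$F\in L^1_{loc}(\R,H^{s-1})$ and data in $\cH^s$, the equation $L_mu=F$ has a
unique solution with $u[\cdot]\in C(\R,\cH^s)$, given by
\begin{equation}\label{duhamel}
e^{\mp it\omega}u^\pm(t)=u^\pm(0)\mp\frac i2\int_0^te^{\mp it'\omega}
\omega^{-1}F(t')\,dt'.
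\end{equation}

\subsection*{Function spaces}
Set
\[ \sigma=s-\tfrac12,\qquad r=4\ \text{ if }n=2,\qquad
   r=\frac{4n}{2n-3}\ \text{ if }n\ge3. \]
Then $2<r\le4$, and the hypothesis on $s$ says exactly that
\begin{equation}\label{sigma}
\sigma\ge n\Big(\frac2r-\frac12\Big)=\max\Big(0,\frac{n-3}2\Big).
\end{equation}
With $W^{\sigma,p}=\jb{D}^{-\sigma}L^p(\R^n)$ and $\frac1r+\frac1{r'}=1$, let
\[ S=L^4(\R,W^{\sigma,r}),\qquad S'=L^{4/3}(\R,W^{\sigma,r'}),\qquad
   E=L^2(\R,H^\sigma). \]
Let $P_M$, $M=1,2,4,\dots$, be the inhomogeneous Littlewood-Paley projections in
$x$, so that $\omega\sim M$ on the support of the symbol of $P_M$. The square
function theorem and Minkowski's inequality give
\begin{equation}\label{LP}
\|u\|_S^2\ls\sum_M\|P_Mu\|_S^2,\qquad
\sum_M\|P_MG\|_{S'}^2\ls\|G\|_{S'}^2 .
\end{equation}

The hypothesis on the masses allows us to fix $a,b$ with
\[ 0<a<\min_jm_j\le\max_jm_j<b<2a. \]
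We define the shell
\[ \Sigma=\{(\tau,\xi)\in\R^{1+n}:\ a^2\le\tau^2-|\xi|^2\le b^2\} \]
and call $H\in E$ \emph{off-shell} if $\wt H=0$ almost everywhere on $\Sigma$.
Such functions form a closed subspace of $E$. Since $a<m<b$,
\begin{equation}\label{elliptic}
|\omega^2-\tau^2|\gtrsim1\quad\text{outside }\Sigma .
\end{equation}
Hence we can define a bounded operator $R_m$ on $E$ by
\[ \wt{R_mF}=\frac{\ind{\Sigma^c}}{\omega^2-\tau^2}\,\wt F . \]

\begin{definition}
The solution space is $Z_m=\{u\in S:\ L_mu\in E\}$, with
\[ \|u\|_{Z_m}=\|u\|_S+\|L_mu\|_E . \]
The space $\cN$ of forcing terms consists of those $F\in E$ which can be written
as $F=G+H$ with $G\in S'$ and $H\in E$ off-shell. Its norm is
\[ \|F\|_{\cN}=\|F\|_E+\inf\big(\|G\|_{S'}+\|H\|_E\big), \]
the infimum being taken over all such decompositions.
\end{definition}

The space $Z_m$ is complete because $L_m$ is continuous on distributions.

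\section{Strichartz and linear estimates}

The only dispersive input is the following classical inequality.

\begin{proposition}[Strichartz estimate]\label{prop:str}
If $L_mu=G$, then
\[ \|u\|_S\ls\|u[0]\|_{\cH^s}+\|G\|_{S'} . \]
\end{proposition}

\begin{proof}
After applying $\jb{D}^\sigma$ and rescaling to $m=1$, the claim is
\[ \|u\|_{L^4_tL^r_x}\ls\|u[0]\|_{\cH^{1/2}}+\|G\|_{L^{4/3}_tL^{r'}_x}. \]
For $n=2$ this is Strichartz's original $L^4$ estimate \cite{Str}. For $n\ge3$
it is \cite[Lemma 2.1]{KSV} with $\gamma=\frac12$ and both exponent pairs equal
to $(4,r)$. The scaling condition $\frac14+\frac nr=\frac n2-\frac12$ and the
admissibility condition $\frac14+\frac{n-1}{2r}\le\frac{n-1}4$ required there
hold for our $r$.
\end{proof}

The case $G=0$ and its dual read, for any interval $I$,
\begin{equation}\label{free}
\|e^{\pm it\omega}\phi\|_S\ls\|\phi\|_{H^s},\qquad
\Big\|\int_Ie^{\mp it\omega}\omega^{-1}G(t)\,dt\Big\|_{H^s}
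\ls\|\ind{I}G\|_{S'} .
\end{equation}
The next lemma shows that, outside $\Sigma$, square integrable forcing is as
good as forcing in $S'$.

\begin{lemma}[Off-shell estimate]\label{lem:off}
Let $F\in E$ and $w=R_mF$. Then $w[t]$ is continuous in $\cH^s$, tends to zero
in $\cH^s$ as $|t|\to\infty$, and
\[ \|w\|_E+\|w\|_S+\sup_t\|w[t]\|_{\cH^s}\ls\|F\|_E . \]
\end{lemma}

\begin{proof}
The bound in $E$ is immediate from \eqref{elliptic}. Fix a sign and put
$\lambda=\tau\mp\omega$. Outside $\Sigma$ we have
\[ 1\ls|\omega^2-\tau^2|=|\lambda|\,|\lambda\pm2\omega|
   \le2\omega|\lambda|+m^{-2}(\omega\lambda)^2, \]
so $\omega|\lambda|\gtrsim1$ there. Consequently
\[ |\wt{w^\pm}|=\Big|\frac{\omega\pm\tau}{2\omega}\,\wt w\Big|
   =\frac{\ind{\Sigma^c}|\wt F|}{2\omega|\lambda|}
   \ls\frac{|\wt F|}{1+\omega|\lambda|}. \]
Let $h_M(t)=e^{\mp it\omega}P_Mw^\pm(t)$. Then
$\wt{h_M}(\lambda,\xi)=\wt{P_Mw^\pm}(\lambda\pm\omega,\xi)$, and Plancherel's
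theorem gives
\begin{equation}\label{profile}
\|h_M\|_E+M\|\partial_th_M\|_E\ls\|P_MF\|_E .
\end{equation}
Let $\phi_M(\lambda)$ be the Fourier transform of $h_M$ in time. By
Cauchy-Schwarz and \eqref{profile},
\[ \int_\R\|\phi_M(\lambda)\|_{H^s}\,d\lambda
   \ls M^{\frac12}\Big(\int_\R\frac{d\lambda}{(1+M|\lambda|)^2}\Big)^{\frac12}
   \|P_MF\|_E\ls\|P_MF\|_E . \]
Fourier inversion writes $P_Mw^\pm$ as a superposition of modulated free waves,
\[ P_Mw^\pm(t)=\frac1{2\pi}\int_\R e^{it\lambda}\,e^{\pm it\omega}
   \phi_M(\lambda)\,d\lambda . \]
Minkowski's inequality and \eqref{free} now yield
\[ \|P_Mw^\pm\|_S+\sup_t\|P_Mw^\pm(t)\|_{H^s}\ls\|P_MF\|_E . \]
By the Riemann-Lebesgue lemma, $P_Mw^\pm(t)$ is continuous in $H^s$ and tends to
zero as $|t|\to\infty$. Summing the squares over $M$ and using \eqref{LP}, we
obtain the stated bounds. The series $\sum_MP_Mw^\pm(t)$ converges in $H^s$
uniformly in $t$, which gives the continuity and the decay.
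\end{proof}

\begin{proposition}[Linear estimate]\label{prop:lin}
Let $F\in\cN$, and let $u$ solve $L_mu=F$ with $u[0]\in\cH^s$. Then $u$ scatters
in $\cH^s$ in both time directions, and
\[ \|u\|_{Z_m}+\sup_t\|u[t]\|_{\cH^s}\ls\|u[0]\|_{\cH^s}+\|F\|_{\cN}. \]
\end{proposition}

\begin{proof}
Write $F=G+H$ as in the definition of $\cN$, and set $w=R_mH$ and $y=u-w$. As
$H$ is off-shell, $L_mw=H$. Together with Lemma~\ref{lem:off} this gives
\begin{equation}\label{y}
L_my=G,\qquad\|y[0]\|_{\cH^s}\ls\|u[0]\|_{\cH^s}+\|H\|_E .
\end{equation}
We estimate $w$ by Lemma~\ref{lem:off}, and $y$ by Proposition~\ref{prop:str},
\eqref{duhamel} and \eqref{free}. Since $\|L_mu\|_E\le\|F\|_{\cN}$, the
inequality follows. By \eqref{duhamel} and \eqref{free}, each of the functions
$e^{\mp it\omega}y^\pm(t)$ is Cauchy in $H^s$ at both ends of the time axis.
Thus $y$ scatters, and so does $u$, because $w[t]\to0$.
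\end{proof}

\section{The nonlinear estimate}

The inequality $b<2a$ is used only in the following lemma.

\begin{lemma}[The shell is sum-free]\label{lem:sumfree}
The sets $\Sigma+\Sigma$ and $\Sigma$ are disjoint.
\end{lemma}

\begin{proof}
Otherwise, since $\Sigma=-\Sigma$, three points $(\tau_j,\xi_j)\in\Sigma$ add up
to zero. Two of the $\tau_j$ have the same sign, say $\tau_1$ and $\tau_2$. The
Euclidean triangle inequality in $\R^{1+n}$ gives
\[ |\tau_3|=|\tau_1|+|\tau_2|\ge|(a,\xi_1)|+|(a,\xi_2)|\ge|(2a,-\xi_3)| . \]
Hence $\tau_3^2-|\xi_3|^2\ge4a^2>b^2$, a contradiction.
\end{proof}

\begin{lemma}[Products]\label{lem:prod}
We have
\[ \|uv\|_E\ls\|u\|_S\|v\|_S,\qquad\|wv\|_{S'}\ls\|w\|_E\|v\|_S . \]
\end{lemma}

\begin{proof}
For $\sigma=0$, which forces $r=4$, this is H\"older's inequality. For
$\sigma>0$ we use the fractional Leibniz rule \cite[Theorem 1]{GO}: if all
exponents lie in $(1,\infty)$ and
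$\frac1c=\frac1{c_1}+\frac1{d_1}=\frac1{c_2}+\frac1{d_2}$, then
\[ \|fg\|_{W^{\sigma,c}}\ls\|f\|_{W^{\sigma,c_1}}\|g\|_{L^{d_1}}
   +\|f\|_{L^{c_2}}\|g\|_{W^{\sigma,d_2}} . \]
Define $\frac1p=\frac12-\frac1r$ and $\frac1q=1-\frac2r$. By \eqref{sigma},
\[ \frac1r-\frac1p=\frac12-\frac1q=\frac2r-\frac12\in\Big[0,\frac\sigma n\Big], \]
so we have the Sobolev embeddings $W^{\sigma,r}\subset L^p$ and
$H^\sigma\subset L^q$. Since $\frac12=\frac1r+\frac1p$ and
$\frac1{r'}=\frac12+\frac1p=\frac1q+\frac1r$, the Leibniz rule gives
\[ \|fg\|_{H^\sigma}\ls\|f\|_{W^{\sigma,r}}\|g\|_{W^{\sigma,r}},\qquad
   \|fg\|_{W^{\sigma,r'}}\ls\|f\|_{H^\sigma}\|g\|_{W^{\sigma,r}} . \]
It remains to apply H\"older's inequality in time.
\end{proof}

\begin{theorem}[Nonlinear estimate]\label{thm:nl}
For all $j,k\in\{1,\dots,K\}$,
\[ \|u_ju_k'\|_{\cN}\ls\|u_j\|_{Z_{m_j}}\|u_k'\|_{Z_{m_k}} . \]
\end{theorem}

\begin{proof}
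We drop the indices on the functions. Split $u=v+w$ with $w=R_{m_j}L_{m_j}u$.
By Lemma~\ref{lem:off},
\[ \|w\|_E+\|v\|_S\ls\|u\|_{Z_{m_j}} . \]
The Fourier transform of $L_{m_j}v$ is $\ind{\Sigma}\wt{L_{m_j}u}$, and the
symbol of $L_{m_j}$ has no zeros outside the closed set $\Sigma$. Hence $\wt v$
is supported in $\Sigma$. Split $u'=v'+w'$ in the same way, using $m_k$. Then
\[ uu'=G+H,\qquad G=wu'+vw',\qquad H=vv', \]
and Lemma~\ref{lem:prod} gives
\[ \|uu'\|_E+\|G\|_{S'}+\|H\|_E\ls\|u\|_{Z_{m_j}}\|u'\|_{Z_{m_k}} . \]

We have to check that $H$ is off-shell. If $\wt v$ and $\wt{v'}$ have compact
support, then $\wt H$ is a multiple of their convolution. It is supported in
$\Sigma+\Sigma$, and Lemma~\ref{lem:sumfree} applies. In general, convolve $v$
and $v'$ with a Schwartz approximate identity on $\R^{1+n}$ whose Fourier
transform has compact support. The approximations converge in $S$, so their
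products, which are off-shell, converge to $H$ in $E$.
\end{proof}

\section{Proof of the main theorem}

\subsection*{Existence and scattering}
Let $Z=\prod_iZ_{m_i}$. For $u\in Z$ let $\Phi(u)$ be the solution of the linear
problem
\[ L_{m_i}\Phi(u)_i=N_i(u),\qquad\Phi(u)_i[0]=(f_i,g_i). \]
The difference $N_i(u)-N_i(u')$ is a linear combination of the products
$u_j(u_k-u_k')$ and $u_j'(u_k-u_k')$. By Theorem~\ref{thm:nl},
\begin{equation}\label{diff}
\|N_i(u)-N_i(u')\|_{\cN}\ls(\|u\|_Z+\|u'\|_Z)\|u-u'\|_Z .
\end{equation}
So Proposition~\ref{prop:lin} provides a constant $C$ with
\[ \|\Phi(u)\|_Z\le C\epsilon+C\|u\|_Z^2,\qquad
   \|\Phi(u)-\Phi(u')\|_Z\le C(\|u\|_Z+\|u'\|_Z)\|u-u'\|_Z . \]
If $8C^2\epsilon\le1$, then $\Phi$ maps the ball $\|u\|_Z\le2C\epsilon$ to
itself with Lipschitz constant $\frac12$. Its fixed point $u$ solves
\eqref{nlkg}, and $N_i(u)\in\cN$. Hence $u[\cdot]\in C(\R,\cH^s)$, and $u$
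scatters by Proposition~\ref{prop:lin}.

\subsection*{Dependence on the data}
Let $u,u'$ be the fixed points for two sets of data at distance $d$. The same
estimates give $\|u-u'\|_Z\le C'd+\frac12\|u-u'\|_Z$. By \eqref{diff},
\begin{equation}\label{lip}
\|N_i(u)-N_i(u')\|_{\cN}\ls d .
\end{equation}
Proposition~\ref{prop:lin} then yields $\sup_t\|u[t]-u'[t]\|_{\cH^s}\ls d$. This
proves (i) and (ii).

\subsection*{Uniqueness}
The embedding $H^{1/2}\subset L^{2n/(n-1)}$, its dual and H\"older's inequality
give
\[ \|fg\|_{H^{-1/2}}\ls\|f\|_{L^n}\|g\|_{H^{1/2}} . \]
Moreover $H^s\subset L^n$, since $s\ge\frac{n-2}2$. If $u,u'$ are two solutions
as in (iii) with the same data, then \eqref{duhamel} shows that $z=u-u'$
satisfies
\[ \|z[t]\|_{\cH^{1/2}}\ls\Big|\int_0^t\big(\|u(t')\|_{H^s}+\|u'(t')\|_{H^s}\big)
   \|z[t']\|_{\cH^{1/2}}\,dt'\Big| . \]
Gronwall's lemma gives $z=0$, which is (iii). Part (iv) is proved next.

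\section{The solution in $U^2$ based spaces}\label{sec:U2}

A $U^2$ atom is a step function $\sum_{k=1}^J\ind{[t_{k-1},t_k)}\psi_k$ with
$-\infty<t_0<\dots<t_J\le\infty$ and $\sum_k\|\psi_k\|_{L^2}^2=1$. The space
$U^2$ consists of the sums $\sum_lc_lA_l$ of atoms $A_l$ with
$\sum_l|c_l|<\infty$, and its norm is the infimum of $\sum_l|c_l|$. We use two
general facts from \cite[Proposition 2.2 and Corollary 2.6]{HHK}. First, $U^2$
is a Banach space, and its norm controls the supremum norm. Second, if
$h:\R\to L^2$ is right-continuous and vanishes for $t<0$, then
\begin{equation}\label{var}
\|h\|_{U^2}\ls\sup_{t_0<\dots<t_J}
\Big(\sum_k\|h(t_k)-h(t_{k-1})\|_{L^2}^{4/3}\Big)^{3/4}.
\end{equation}

As in \cite{Sch}, $u$ belongs to $X^s([0,\infty))$ if
$u^\pm\in C([0,\infty),H^s)$ and
\[ \|u\|_{X^s}^2=\sum_\pm\sum_MM^{2s}
   \big\|\ind{[0,\infty)}e^{\mp it\omega}P_Mu^\pm\big\|_{U^2}^2<\infty . \]
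For a system one uses the mass $m_i$ in the $i$-th component. The space on the
negative half line is obtained by reversing time. This leaves the equations
unchanged, so it suffices to consider $t\ge0$.

Uniqueness in $X^s$ is a special case of (iii). The remaining claims in (iv)
follow from the next proposition, applied to $u_i$ and, with \eqref{lip}, to
$u_i-u_i'$.

\begin{proposition}\label{prop:X}
In the setting of Proposition~\ref{prop:lin},
$\|u\|_{X^s}\ls\|u[0]\|_{\cH^s}+\|F\|_{\cN}$.
\end{proposition}

\begin{proof}
Write $F=G+H$ and $u=y+w$ as in \eqref{y}. By \eqref{duhamel} and \eqref{free},
the increment of $e^{\mp it\omega}P_My^\pm$ over an interval $I$ has $L^2$ norm
$\ls M^{-s}\|\ind{I}P_MG\|_{S'}$. The quantity $\|\ind{I}P_MG\|_{S'}^{4/3}$ is
additive in $I$, so \eqref{var} gives
\[ M^s\big\|\ind{[0,\infty)}e^{\mp it\omega}P_My^\pm\big\|_{U^2}
   \ls\|P_My^\pm(0)\|_{H^s}+\|P_MG\|_{S'} . \]
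By \eqref{LP}, $\|y\|_{X^s}\ls\|y[0]\|_{\cH^s}+\|G\|_{S'}$.

For $w$ we use the following form of the embedding
$\dot B^{1/2}_{2,1}\subset U^2$ (compare \cite{KT,HHK}). If
$h\in H^1(\R,L^2)$ and $\ell>0$, then
\begin{equation}\label{steps}
\|\ind{[0,\infty)}h\|_{U^2}\ls\ell^{-\frac12}\|h\|_{L^2_{t,x}}
+\ell^{\frac12}\|\partial_th\|_{L^2_{t,x}} .
\end{equation}
To prove it, let $\ell_j=2^{-j}\ell$. Suppose that $g\in L^2_{t,x}$ vanishes for
$t<0$ and is constant in time on each interval $[k\ell_j,(k+1)\ell_j)$. Finite
sums of its steps are multiples of atoms, so
$\|g\|_{U^2}\le\ell_j^{-1/2}\|g\|_{L^2_{t,x}}$. Let $h^{(j)}$ be the function of
this type whose values for $k\ge0$ are the time averages of $h$. Then
$h^{(j)}\to\ind{[0,\infty)}h$ uniformly, and by Poincar\'e's inequality
$\|h^{(j+1)}-h^{(j)}\|_{L^2_{t,x}}\ls\ell_j\|\partial_th\|_{L^2_{t,x}}$.
Therefore
\[ \|h^{(0)}\|_{U^2}\le\ell^{-\frac12}\|h\|_{L^2_{t,x}},\qquad
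   \|h^{(j+1)}-h^{(j)}\|_{U^2}\ls\ell_j^{\frac12}\|\partial_th\|_{L^2_{t,x}}, \]
and summing over $j\ge0$ proves \eqref{steps}.

Apply \eqref{steps} with $\ell=M$ to $h_M=e^{\mp it\omega}P_Mw^\pm$. Since
$w=R_mH$ and $s-\frac12=\sigma$, the bound \eqref{profile} gives
\[ M^s\|\ind{[0,\infty)}h_M\|_{U^2}\ls\|h_M\|_E+M\|\partial_th_M\|_E
   \ls\|P_MH\|_E . \]
Thus $\|w\|_{X^s}\ls\|H\|_E$. Together with \eqref{y}, this proves the
proposition and completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{remark}
Each $Z_m$ is invariant under complex conjugation. The proof therefore applies
unchanged when the $N_i$ are quadratic forms in $u$ and $\bar u$.
\end{remark}

\end{document}
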